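\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Thm}[Lemma]{Theorem}
\newtheorem{Prop}[Lemma]{Proposition}
\newtheorem{Cor}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Defn}[Lemma]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Fa}{\mathfrak a}
\newcommand{\Ft}{\mathfrak t}
\newcommand{\RRR}{\mathcal R}
\newcommand{\HHH}{\mathcal H}
\newcommand{\sW}{{}^sW}
\newcommand{\Acris}{A_{\mathrm{cris}}}
\newcommand{\Icris}{I_{\mathrm{cris}}}
\newcommand{\Dfun}{\mathbf D}
\newcommand{\DDfun}{\mathbf{DD}}
\newcommand{\DFfun}{\mathbf{DF}}
\DeclareMathOperator{\BT}{BT}
\DeclareMathOperator{\Dcat}{D}
\DeclareMathOperator{\DDcat}{DD}
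\DeclareMathOperator{\DFcat}{DF}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Win}{Win}

\begin{document}

\title{Torsion in PD envelopes and\\ the divided Dieudonn\'e functor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begingroup
\renewcommand{\thefootnote}{}
\footnotetext{2020 Mathematics Subject Classification. 14L05, 14F30, 13F35}
\footnotetext{Key words. $p$-divisible groups, divided Dieudonn\'e crystals, sheared Witt vectors}
\endgroup

\maketitle

\begin{abstract}
We give a necessary and sufficient condition for divided Dieudonn\'e crystals to classify $p$-divisible groups over a scheme of characteristic $p$ and over all schemes syntomic over it. The condition bounds the growth of torsion in PD envelopes. It holds for all noetherian, reduced, liftable, or PD torsion free schemes. Examples show that neither of the two finiteness hypotheses in Lau's classification theorem can be omitted.
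\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a prime $p$. For an $\FF_p$-scheme $X$, Lau \cite{La} factors the contravariant crystalline Dieudonn\'e functor $\Dfun_X$ as
\[
\BT(X)\xrightarrow{\;\DDfun_X\;}\DDcat(X)\longrightarrow\DFcat(X)\longrightarrow\Dcat(X).
\]
The four categories consist of $p$-divisible groups and of divided, filtered, and plain Dieudonn\'e crystals. A divided Dieudonn\'e crystal is a window over the sheaf $\mathcal O_X^{\mathrm{cris}}$, so it includes a chosen division by $p$ of the Frobenius on the filtration. The main result of \cite{La} says that $\DDfun_X$ is an equivalence if $X$ is $F$-finite and $F$-nilpotent, that is, if the Frobenius $\phi$ of $X$ is finite and its kernel is locally a nilpotent ideal. Whether these hypotheses are needed is left open in \cite[Remark 1.11]{La}.

We show that the functor is governed by the image of PD torsion in the Witt vectors. Write an $\FF_p$-algebra $R$ as a quotient of a polynomial algebra $A$ over $\ZZ_p$, and let $D$ be the PD envelope of $A\to R$. Teichm\"uller representatives of the images of the variables define a PD homomorphism $\pi:D\to W(R)$. Let $D[p^m]$ be the kernel of $p^m$ on $D$.

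\begin{Defn}
\label{De:tame}
The ring $R$ is \emph{tame} if for every $n\ge0$ there is an $m\ge n$ with
\begin{equation}
\tag{$C_{m,n}$}
p^{m-n}\,\pi(D[p^m])=0 .
\end{equation}
An $\FF_p$-scheme is tame if it has an open covering by spectra of tame rings.
\end{Defn}

The choice of $A$ is irrelevant by Lemma \ref{Le:indep}.

\begin{Thm}
\label{Th:main}
For an $\FF_p$-scheme $X$ the following are equivalent.
\begin{enumerate}
\item[(a)] $X$ is tame.
\item[(b)] The functor $\DDfun_Y$ is an equivalence for every syntomic morphism $Y\to X$, in particular for $Y=X$.
\item[(c)] The functor $\DDfun_{\mathbb A^1_U}$ is full for every affine open $U\subseteq X$.
\item[(d)] The functor $\Dfun_{\mathbb A^1_U}$ is full up to isogeny for every affine open $U\subseteq X$.
\end{enumerate}
If $X$ is the spectrum of a countable ring which contains an infinite field, these conditions hold iff\/ $\DDfun_X$ itself is fully faithful.
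\end{Thm}

See Theorem \ref{Th:tame} and Propositions \ref{Pr:line} and \ref{Pr:countable}. Outside the last case we do not claim that an equivalence over $X$ alone forces tameness. The condition is easy to check in practice.

\begin{Cor}
\label{Co:cases}
(Proposition \ref{Pr:examples}) The functor $\DDfun_X$ is an equivalence if $X$ is covered by spectra of rings $R$ with one of the following properties.
\begin{enumerate}
\item[(1)] A power of $\phi$ annihilates the nilradical of $R$. This includes all noetherian rings and all reduced rings.
\item[(2)] The $p$-power torsion of the $p$-completion $\hat D$ is bounded. This includes all PD torsion free rings, which are those with torsion free $\hat D$.
\item[(3)] $R$ lifts to a flat $\ZZ_p$-algebra.
\item[(4)] $R$ is a subring of an $F$-finite and $F$-nilpotent ring.
\end{enumerate}
\end{Cor}

On the other hand, each of Lau's two hypotheses is insufficient without the other. Note that a semiperfect ring, one where $\phi$ is surjective, is $F$-finite.

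\begin{Thm}
\label{Th:counter}
(Section \ref{Se:example}) For every $p$ there are an $\FF_p$-algebra $R$ with $\Ker(\phi_R)^{3p}=0$ and a semiperfect $\FF_p$-algebra $R'$ such that neither $\DDfun_{\Spec R}$ nor $\DDfun_{\Spec R'}$ is fully faithful.
\end{Thm}

\begin{Remark}
Let $p\ge3$ be locally nilpotent on a scheme $X$ whose reduction $X_0$ modulo $p$ is tame. Then $\DDfun_X$ is an equivalence too, because by Grothendieck--Messing theory it is a base change of $\DDfun_{X_0}$; see the proof of \cite[Cor.~9.4]{La}.
\end{Remark}

\subsection*{Outline of the proof}

Tameness survives the extraction of $p$-th roots, so for (a)$\Rightarrow$(b) we can work over a semiperfect ring $R$. The uncompleted PD envelope maps to the ring of sheared Witt vectors $\sW(R)$, which is usually not $p$-adically separated. Tameness allows us to extend this map to the completion $\Acris(R)$, and the two rings then have the same windows. Deformations of windows over $\sW$ commute with filtered colimits, which reduces the problem to the rings treated by Lau.

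For the converse, the Artin--Hasse exponential turns $\pi(D[p^m])$ into $p^m$-th roots of unity whose crystalline Kummer class vanishes. If $R$ is not tame, these assemble into an extension of $\QQ_p/\ZZ_p$ by $\mu_{p^\infty}$ over $R[t]$ which has infinite order, although its divided Dieudonn\'e crystal splits.

\subsection*{Consequences for the classical functors}

By \cite[Prop.~8.15]{La} we have $\DDcat(X)\cong\DFcat(X)$ when $X$ is PD torsion free. Moreover, if $g$ is a homomorphism between the Dieudonn\'e crystals underlying two divided ones, then $pg$ respects the divided structure \cite[Lemma 5.10]{La}. The last fact gives (c)$\Rightarrow$(d), and we obtain:

\begin{Cor}
The filtered Dieudonn\'e functor $\DFfun_X:\BT(X)\to\DFcat(X)$ is an equivalence for every PD torsion free $\FF_p$-scheme $X$. If $X$ is tame, $\Dfun_X$ is injective on homomorphisms, with cokernel killed by $p$.
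\end{Cor}

\subsection*{Earlier results}

\begin{enumerate}
\item The functor $\Dfun_X$ is an equivalence over perfect rings by a theorem of Gabber, over a class of formally smooth bases by de Jong \cite{dJ}, and more generally over schemes with local $p$-bases by \cite[Thm.~1.9]{La}.
\item Over semiperfect rings with finiteness conditions, full faithfulness up to isogeny is due to Scholze and Weinstein \cite{SW}. The integral statement for $\DDfun_X$ was proved in \cite{LaS} and extended in \cite{La} to the theorem recalled above.
\item Ansch\"utz and Le Bras \cite{ALB} treat quasi-syntomic rings, which in characteristic $p$ are PD torsion free.
\item Madapusi and Mondal \cite{MM} prove a prismatic form of the classification, including finite group schemes, for $p$-complete rings $R$ such that $R$ is quasi-syntomic or $R/p$ is $F$-finite and $F$-nilpotent.
\end{enumerate}

\subsection*{Relation with other classifications}

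With different target categories no hypothesis on the base is needed. Gardner and Madapusi \cite{GM} use vector bundles on the derived syntomification, and Hoff and Lau \cite{HL} use windows over the sheared Witt vectors, a ring introduced by Drinfeld and Lau after Zink; see \cite{BMV}. The map $\Acris(R)\to\sW(R)$ is used in \cite{HL} for quasiregular semiperfect rings. Proposition \ref{Pr:Theta} below is a form of the theorem of \cite{HL}, with the same plan of deforming to a perfect ring. We prove it for the functor at hand so that no comparison of functors is required. The new points are the criterion, its necessity, and the examples.

\medskip
Section \ref{Se:tame} contains the basic properties of tame rings. Sections \ref{Se:windows} and \ref{Se:equiv} prove the equivalence, and Section \ref{Se:converse} proves the converse. A ring which is not tame is constructed in Section \ref{Se:example}.

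\section{Tame rings}
\label{Se:tame}

All divided powers are compatible with the canonical ones on $p\ZZ_p$. For an $\FF_p$-algebra $R$, the ring $W(R)$ is a $p$-complete PD thickening of $R$. We write $w=(w_0,w_1,\ldots)$ for its elements. Since $p=VF$, we have $p^kw=0$ iff $w_i^{p^k}=0$ for all $i$. The inclusion $pD[p^{m+1}]\subseteq D[p^m]$ shows that $(C_{m,n})$ implies $(C_{m+1,n})$.

\begin{Lemma}
\label{Le:indep}
The ideal $\Ft_m(R)\subseteq W(R)$ generated by $\pi(D[p^m])$ does not depend on $A\to R$, and $\pi$ can be replaced by any PD homomorphism $D\to W(R)$ over $R$. Condition $(C_{m,n})$ is unchanged if $D$ is replaced by $\hat D$.
\end{Lemma}

\begin{proof}
Given two choices $(A_i,D_i,\pi_i)$, let $D_3$ be the PD envelope of $A_1\otimes A_2\to R$. Then $\pi_1\otimes\pi_2$ defines $\pi_3:D_3\to W(R)$. The ring $A_1\otimes A_2$ is a polynomial algebra over $A_i$ in variables which map to zero in $R$, so $D_3$ is a PD polynomial algebra over $D_i$. It is thus free over $D_i$, and $D_3[p^m]=D_i[p^m]D_3$ for $i=1,2$. This proves the first assertion.

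For every $r\ge m$ we have
\begin{equation}
\label{Eq:tors}
(D/p^r)[p^m]=\text{image of }D[p^m]+p^{r-m}D.
\end{equation}
Hence $D[p^m]$ has $p$-adically dense image in $\hat D[p^m]$, and the last assertion follows because $W(R)$ is separated.
\end{proof}

\begin{Lemma}
\label{Le:perm}
The class of rings which satisfy $(C_{m,n})$ is closed under subrings, finite products, filtered colimits, and passage to syntomic algebras.
\end{Lemma}

\begin{proof}
If $A$ is the polynomial algebra on the set $R$, then $D$ and $\pi$ are functorial in $R$, and $D$ commutes with filtered colimits. This gives the first three assertions. Let $R\to R'$ be syntomic, and extend $A\to R$ to a surjection $A[X_1,\ldots,X_s]\to R'$ with PD envelope $D'$. Then $D/p^r\to D'/p^r$ is flat for all $r$ by \cite[Lemma 4.7]{La}. By \eqref{Eq:tors} we get $D'[p^m]\subseteq D[p^m]D'+p^{r-m}D'$ for all $r\ge m$, and we use that $W(R')$ is separated.
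\end{proof}

In particular, every affine open subscheme of a tame scheme is the spectrum of a tame ring, and a scheme syntomic over a tame scheme is tame.

For a semiperfect ring $R$ we will always use the notation
\[
S=R^\flat=\varprojlim(R,\phi),\qquad R=S/J,\qquad R_n=S/\phi^n(J).
\]
The ring $S=\varprojlim R_n$ is perfect and carries the limit topology, and each $R_n$ is isomorphic to $R$. Let $D^\circ$ be the PD envelope of $W(S)\to R$. Its $p$-completion $\Acris(R)$ is the universal $p$-complete PD thickening of $R$. The resulting map $D^\circ\to W(R)$ is again called $\pi$. There are PD homomorphisms $D\to D^\circ\to\hat D$ over $R$, so by Lemma \ref{Le:indep} \emph{one can test $(C_{m,n})$ with $D^\circ$ in place of $D$.}

\begin{Prop}
\label{Pr:examples}
The rings listed in Corollary \ref{Co:cases} are tame.
\end{Prop}

\begin{proof}
(1) A torsion Witt vector has nilpotent coordinates. If $\phi^k$ kills the nilradical, it follows that $p^k\Ft_m(R)=0$ for all $m$.

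(2) If $p^k$ kills the torsion of $\hat D$, again $p^k\Ft_m(R)=0$ for all $m$.

(3) If $B$ is a flat lift of $R$, then $W(B)$ is a torsion free PD thickening of $R$, with ideal $VW(B)+pW(B)$. The map $\pi$ factors through $W(B)$, so $\Ft_m(R)=0$.

(4) An $F$-finite and $F$-nilpotent ring embeds into a semiperfect ring by adjoining all $p$-power roots of finitely many elements, and this preserves $F$-nilpotence \cite[Lemma 2.7]{La}. So let $R$ be semiperfect and $F$-nilpotent. For given $n$ we have $J^{p^m}\subseteq\phi^n(J)$ when $m$ is large. The vectors $w\in W(S)$ with $w_i\in J^{p^i}$ for all $i$ form an ideal, by the homogeneity of the Witt polynomials. The quotient $B$ of $W(S)$ by this ideal satisfies $B/p=R$, so $\pi:D^\circ\to W(R)$ factors through $B$. If $w\in W(S)$ maps to $B[p^m]$, then $w_i^{p^m}\in J^{p^{m+i}}\subseteq\phi^n(J)$, and hence $w_i^{p^{m-n}}\in J$. This is $(C_{m,n})$.
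\end{proof}

\section{Crystalline and sheared windows}
\label{Se:windows}

We use frames $(B,I,B/I,\sigma,\sigma_1)$ and their windows in the sense of \cite{LaF}. In our frames $p\in I$ and $\sigma_1(p)=1$, but $B$ need not be $p$-adically separated. By \cite[Lemma 2.6]{LaF} a window can be presented as a finite projective $B$-module $M=L\oplus T$, filtered by $L\oplus IT$, with an isomorphism $\Psi:\sigma^*M\to M$. A homomorphism to a second window $(M',\Psi')$ is a filtered linear map $u$ with $u\Psi=\Psi'u^\sigma$, where
\[
u=\begin{pmatrix}\alpha&\beta\\ \gamma&\delta\end{pmatrix},
\qquad \gamma\in I\Hom(L,T'),\qquad
u^\sigma=\begin{pmatrix}\sigma(\alpha)&p\sigma(\beta)\\ \sigma_1(\gamma)&\sigma(\delta)\end{pmatrix}.
\]
We denote the category of windows by $\Win(B)$.

In this section $R=S/J$ is semiperfect. The ring $\Acris(R)$ is a frame with ideal $\Icris(R)=\Ker(\Acris(R)\to R)$, and
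\begin{equation}
\label{Eq:sigma1}
\sigma_1([a]^{[k]})=\frac{(pk)!}{p\cdot k!}\,[a]^{[pk]}\qquad(a\in J,\ k\ge1);
\end{equation}
see \cite[Lemma 4.1.8]{SW} or \cite[Cor.~5.12]{La}. The coefficient has valuation $k-1$.

For a nil ideal $\Fa$ let $\hat W(\Fa)$ be the ideal of Witt vectors with coordinates in $\Fa$, almost all zero. Let $\hat W(J)=\varprojlim_n\hat W(J/\phi^n(J))$, the ideal of all $w\in W(J)$ with $w_i\to0$. The ring of sheared Witt vectors is
\[
\sW(R)=W(S)/\hat W(J).
\]
We have $\sW(R)/p=R$. Since $pw\in\hat W(J)$ implies $\sigma(w)\in\hat W(J)$, the rule $\sigma_1(pw)=\sigma(w)$ makes $\sW(R)$ a frame with ideal $p\,\sW(R)$. Finite projective $R$-modules lift to $W(S)$, and the kernel of $W(S)\to R$ lies in the Jacobson radical. Therefore every triple $(L,T,\Psi)$ over $\sW(R)$ lifts to $W(S)$.

The divided powers on $p$ give a homomorphism of $W(S)$-algebras $D^\circ\to\sW(R)$ through which $\pi$ factors. Its kernel $N^\circ$ is generated by $\hat W(J)$ and by the elements $[a]^{[k]}$ with $a\in J$ and $k\ge1$, and $D^\circ=W(S)+N^\circ$. We put
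\[
N=\Bigl\{\,\sum_{i\ge0}p^i\nu_i\Bigm|\nu_i\in N^\circ\Bigr\}\subseteq\Icris(R).
\]
This is an ideal of $\Acris(R)$, in general not closed, and $\Acris(R)=W(S)+N$. The group $N$ is separated and stable under forming series $\sum p^ix_i$, so it is $p$-complete.

\begin{Lemma}
\label{Le:nilp}
The ideal $N$ is stable under $\sigma_1$, and every element of $N/p^rN$ is killed by a power of $\sigma_1$.
\end{Lemma}

\begin{proof}
This is a variant of a calculation in \cite[Prop.~6.3]{La}. An element of $\hat W(J)$ can be written as $w=[w_0]+Vw'$ with $w'\in\hat W(J)$, and $\sigma_1(Vw')=\sigma_1(p\sigma^{-1}w')=w'$. Together with \eqref{Eq:sigma1} this shows $\sigma_1(N)\subseteq N$.

For the second assertion we can take $r=1$. The elements of $N$ which are mapped into $pN$ by a power of $\sigma_1$ form an ideal $N'\supseteq pN$. It contains all $[a]^{[k]}$ by \eqref{Eq:sigma1}. So $w\in N'$ as soon as $w'\in N'$. After finitely many shifts we can thus assume that the coordinates of $w$ lie in $\phi(J)$. Then $w'=\sigma(y)$ with $y\in\hat W(J)$, and $w=[w_0]+py\in N'$. Hence $N'$ contains the image of $N^\circ$, and $N'=N$.
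\end{proof}

The next result is the only place where tameness enters the proof of the equivalence.

\begin{Prop}
\label{Pr:key}
If $R$ is tame, the inverse image of $N$ in $W(S)$ is $\hat W(J)$.
\end{Prop}

\begin{proof}
Assume that $w\in W(S)$ maps to $\sum p^i\nu_i$. Since $\Acris(R)/p^k=D^\circ/p^k$, there are $d_k\in D^\circ$ with
\[
w=\sum_{i<k}p^i\nu_i+p^kd_k\quad\text{in }D^\circ .
\]
Then $\pi(w)$ is divisible by all $p^k$, so $w\in W(J)$. Comparing $k$ and $k+1$ we find $d_k-\nu_k-pd_{k+1}\in D^\circ[p^k]$. Fix $n$, and choose $m$ such that $(C_{m,n})$ holds. Then
\[
p^{k-n}\pi(d_k)=p^{k+1-n}\pi(d_{k+1})\qquad\text{for all }k\ge m.
\]
The common value is infinitely divisible by $p$ in $W(R)$ and thus zero.

Choose $b\in W(S)$ with $b\equiv d_m$ modulo $N^\circ$. Then $w-p^mb\in\hat W(J)$ and $p^{m-n}b\in W(J)$. It follows that $w\in\hat W(J)+W(\phi^n(J))$, so almost all coordinates of $w$ lie in $\phi^n(J)$. As $n$ was arbitrary, $w\in\hat W(J)$.
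\end{proof}

For tame $R$ we get a natural surjection
\[
\varkappa:\Acris(R)\to\Acris(R)/N=\sW(R).
\]
It is a frame homomorphism because $\Icris(R)=pW(S)+N$ and $\sigma_1(N)\subseteq N$.

\begin{Prop}
\label{Pr:kappa}
If $R$ is tame, $\varkappa^*:\Win(\Acris(R))\to\Win(\sW(R))$ is an equivalence.
\end{Prop}

\begin{proof}
We use the usual fixed point argument; cf.\ \cite[Thm.~3.2]{LaF}. The functor is essentially surjective since triples $(L,T,\Psi)$ lift to $W(S)$. For two windows over $\Acris(R)$ let $\HHH=\Hom(M,M')$, and let $\HHH_1\subseteq\HHH$ consist of the filtered maps. The window homomorphisms form the kernel of $1-U:\HHH_1\to\HHH$, where $U(u)=\Psi'u^\sigma\Psi^{-1}$. Base change along $\varkappa$ divides both $\HHH_1$ and $\HHH$ by $N\HHH=N\otimes\HHH$. For $x\in N$ and $h\in\HHH$ we have $U(xh)=\sigma_1(x)U(ph)$. By Lemma \ref{Le:nilp} the series $\sum U^k$ converges pointwise on the $p$-complete group $N\HHH$. So $1-U$ is bijective on $N\HHH$, and $\varkappa^*$ is fully faithful.
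\end{proof}

\section{Dieudonn\'e theory over tame schemes}
\label{Se:equiv}

We need two facts from \cite{La}. The pr-topology is generated by Zariski coverings and by countable towers of extractions of $p$-th roots of arbitrary families of elements.

\begin{enumerate}
\item[(L1)] $\DDfun:\BT\to\DDcat$ is a morphism of pr-stacks. For semiperfect $R$, global sections identify $\DDcat(\Spec R)$ with $\Win(\Acris(R))$; see \cite[Lemma 8.12, Props.~8.13 and 9.1]{La}.
\item[(L2)] The functor $\DDfun_{\Spec R}$ is an equivalence if $R$ is semiperfect and $F$-nilpotent; see \cite[Thm.~6.6]{La}.
\end{enumerate}

For tame semiperfect rings we thus have functors
\[
\Theta_R=\varkappa^*\circ\DDfun_{\Spec R}:\BT(R)\to\Win(\sW(R))
\]
which commute with base change. If $R$ is $F$-nilpotent, $\Theta_R$ is an equivalence by (L2) and Propositions \ref{Pr:examples} and \ref{Pr:kappa}.

\subsection*{Deformations}

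Let $S$ be a perfect ring, $G$ a $p$-divisible group over $S$, and $M$ a window over $W(S)$. For an ideal $K\subseteq S$ let $\Def(G,K)$ be the groupoid of lifts of $G_{S/K}$ to $S/\phi(K)$. Similarly, let $\Def(M,K)$ be the groupoid of lifts of $M\otimes\sW(S/K)$ to $\sW(S/\phi(K))$.

\begin{Lemma}
\label{Le:colim}
Both groupoids take filtered unions of ideals $K$ to filtered colimits.
\end{Lemma}

\begin{proof}
Write $B=S/K$ and $B'=S/\phi(K)$. The Frobenius of $B'$ factors through $B$. If a homomorphism $f$ of $p$-divisible groups over $B'$ vanishes over $B$, it follows that $f^{(p)}=0$, so $pf=0$ and $f=0$. For a lift $H$ of $G_B$ it also follows that $H^{(p)}=G_{B'}^{(p)}$ canonically. The kernel of the Verschiebung of $H$ is therefore a finite locally free subgroup $Q\subseteq G^{(p)}_{B'}[p]$ which lifts the kernel of the Verschiebung of $G_B$. Conversely, such a subgroup defines the lift $G^{(p)}_{B'}/Q$. By the rigidity just noted, its Verschiebung is the quotient map, and lifts have no nontrivial automorphisms. So $\Def(G,K)$ is equivalent to the set of these $Q$. This proves the assertion for $G$, since finite locally free subgroups of $G^{(p)}[p]$ are data of finite presentation.

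Let $\Fa=K/\phi(K)$. Since $B'^\flat=B^\flat$, the kernel of the surjection $\sW(B')\to\sW(B)$ maps bijectively onto $\hat W(\Fa)\subseteq W(B')$. Present $M$ as $(L,T,\Psi)$. By projectivity and Nakayama's lemma, every lift is isomorphic to one of the form $(L,T,\Psi+\Delta)$ with
\[
\Delta\in\hat W(\Fa)\otimes_{W(S)}\Hom(\sigma^*M,M).
\]
The morphisms $\Delta\to\Delta'$ are the elements $v\in\hat W(\Fa)\otimes_{W(S)}\End(M)$ whose component $L\to T$ has coefficients in $V\hat W(\Fa)$ and which satisfy
\[
(1+v)(\Psi+\Delta)=(\Psi+\Delta')(1+v^\sigma).
\]
This description involves only the non-unital $W(S)$-algebra $\hat W(\Fa)$ with its operators $F$ and $V$, which commutes with filtered colimits in $K$.
\end{proof}

\begin{Prop}
\label{Pr:Theta}
The functor $\Theta_R$ is an equivalence for every tame semiperfect ring $R$.
\end{Prop}

\begin{proof}
The functor is additive, and homomorphisms occur as entries of unipotent automorphisms of direct sums. So it suffices to treat the underlying groupoids. All rings $R_n\cong R$ are tame.

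{\it Step 1.} We have $\BT(S)=\varprojlim\BT(R_n)$, because the same holds for finite projective modules. We also have $W(S)=\varprojlim\sW(R_n)$. Indeed, the ideals $\hat W(\phi^n(J))$ have intersection zero, and a series $\sum_{k\ge n}x_k$ with $x_k\in\hat W(\phi^k(J))$ converges in $\varprojlim_k W(R_k)$ to an element of $\hat W(\phi^n(J))$. Windows are compatible with such limits of surjections of frames \cite[Lemma 2.12]{LaF}, so $\Win(W(S))=\varprojlim\Win(\sW(R_n))$.

{\it Step 2.} Every $p$-divisible group over $R_n$ lifts to $S$. By Grothendieck's theorem \cite[Thm.~4.4]{Il}, a truncated Barsotti--Tate group of level $k$ lifts along a nilpotent thickening of affine schemes, compatibly with a given lift of its truncation of level $k-1$. These data are finitely presented, and $R_n$ is a filtered colimit of quotients of $R_{n+1}$ by nilpotent ideals. Hence the same holds for $R_{n+1}\to R_n$, and we lift one level after the other.

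{\it Step 3.} Let $G\in\BT(S)$ and $M=\Theta_S(G)$. If $K\subseteq S$ is a finitely generated ideal, then $S/K$ and $S/\phi(K)$ are $F$-nilpotent, so $\Theta$ induces an equivalence $\Def(G,K)\to\Def(M,K)$. By Lemma \ref{Le:colim} it also does so for $K=\phi^n(J)$. In view of Step 2 this means that
\[
\BT(R_{n+1})\cong\BT(R_n)\times_{\Win(\sW(R_n))}\Win(\sW(R_{n+1})),
\]
a $2$-fibre product of groupoids. By Step 1 we obtain in the limit
\[
\BT(S)\cong\BT(R)\times_{\Win(\sW(R))}\Win(W(S)).
\]
Every window over $\sW(R)$ lifts to $W(S)$. Thus each fibre of $\Theta_R$ is equivalent to a fibre of the equivalence $\Theta_S$.
\end{proof}

\subsection*{Descent}

\begin{Thm}
\label{Th:tame}
If $X$ is a tame $\FF_p$-scheme, $\DDfun_X$ is an equivalence.
\end{Thm}

\begin{proof}
By (L1) we can take $X=\Spec R$. Let $R'$ be obtained from $R$ by freely adjoining a compatible system of $p$-power roots of every element. Then $\Spec R'\to X$ is a pr-covering. The tensor powers of $R'$ over $R$ are semiperfect, and they are filtered colimits of syntomic $R$-algebras. By Lemma \ref{Le:perm} they inherit every condition $(C_{m,n})$ from $R$, so they are tame. Over these rings $\DDfun$ is an equivalence by Propositions \ref{Pr:kappa} and \ref{Pr:Theta}, and (L1) gives the result over $R$.
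\end{proof}

Together with Lemma \ref{Le:perm} this proves (a)$\Rightarrow$(b) in Theorem \ref{Th:main}. The implication (b)$\Rightarrow$(c) is trivial.

\section{Extensions with a split crystal}
\label{Se:converse}

\subsection*{Kummer classes}

Let $\ZZ_p(1)=\varprojlim\mu_{p^m}=\underline{\Hom}(\QQ_p/\ZZ_p,\mu_{p^\infty})$. If $R$ is semiperfect, then $\ZZ_p(1)(R)=1+J$, and $\DDfun$ induces a homomorphism
\[
c:1+J\to\Hom(\DDfun(\mu_{p^\infty}),\DDfun(\QQ_p/\ZZ_p))=\Icris(R)^{\sigma_1=1}.
\]
For suitable bases of the two windows we have $c(\epsilon)=\log[\epsilon]$; cf.\ \cite[\S4.2]{SW}.\footnote{This also follows from (L2). On $F$-nilpotent semiperfect rings $c$ is bijective, and $c^{-1}\circ\log[\,\cdot\,]$ is an endomorphism of $\ZZ_p(1)$ by Yoneda's lemma, hence an element of $\ZZ_p$. It is a unit, because for the universal $\epsilon$ the element $\log[\epsilon]$ maps to $\epsilon-1\ne0$ in the PD thickening $S/J^2$.}
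Since $\mu_{p^m}(R)=\ZZ_p(1)(R)/p^m$, we get natural homomorphisms
\[
c_m:\mu_{p^m}(R)\to\Icris(R)/p^m\Icris(R)
\]
such that $c_{m+1}(z)$ reduces to $c_m(z^p)$.

For an arbitrary $\FF_p$-algebra $R$ let $K_m(R)\subseteq\mu_{p^m}(R)$ be the group of elements which are killed by $c_m$ in every semiperfect $R$-algebra. These groups are functorial in $R$ and form a tower under $z\mapsto z^p$. Let $E(X)=\exp(\sum_{k\ge0}X^{p^k}/p^k)$ be the Artin--Hasse series.

\begin{Lemma}
\label{Le:AH}
If $x\in\pi(D[p^m])$, then almost all coordinates $x_i$ are zero, and $\prod_iE(x_i)$ lies in $K_m(R)$.
\end{Lemma}

\begin{proof}
Given a semiperfect $R$-algebra, Teichm\"uller lifts of the variables define a map from $D$ to its ring $D^\circ$ which commutes with $\pi$. Moreover $R$ embeds into a semiperfect ring. So we may assume that $R$ is semiperfect and $x=\pi(\xi)$ with $\xi\in D^\circ[p^m]$, and it suffices to compute $c_m$ over $R$.

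Write $\xi=b+\nu$ with $b\in W(S)$ and $\nu\in N^\circ$. Then $x$ is the image of $b$, and $p^mb\in\hat W(J)$. In particular $b_i\to0$. After moving a tail of $b$ into $\nu$ we can assume that almost all $b_i$ vanish. This gives the first assertion.

By Lemma \ref{Le:nilp}, which does not require tameness, there is an additive map
\[
\ell:\hat W(J)\to\Icris(R),\qquad
\ell(w)=\sum_{k\ge1}V^kw+\sum_{k\ge0}\sigma_1^k(w).
\]
It satisfies $\ell(Vw)=\ell(w)$. For $a\in J$ we have the well-known formula
\[
\ell([a])=\sum_{k\in\ZZ}p^{-k}[a^{p^k}]=\log[E(a)],
\]
where the terms with $k>0$ are read as divided powers. It can be checked in the universal case, where $\Acris$ is torsion free, by taking logarithms in $[E(a)]=\lim_jE([a^{1/p^j}])^{p^j}$.

The element $\epsilon=\prod_iE(b_i^{p^m})$ of $1+J$ has image $\prod_iE(x_i)$ in $\mu_{p^m}(R)$. Since $p^mb=\sum_iV^{m+i}[b_i^{p^m}]$, and since $p^mb=-p^m\nu$ in $D^\circ$, we obtain
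\[
c(\epsilon)=\ell(p^mb)=p^m\Bigl(\sum_{k\ge1}V^kb-\sum_{k\ge0}\sigma_1^k(\nu)\Bigr)\in p^m\Icris(R).\qedhere
\]
\end{proof}

We apply the lemma to $t\xi$ and the presentation $A[t]\to R[t]$. For $x=\pi(\xi)$ with $\xi\in D[p^m]$ this gives
\begin{equation}
\label{Eq:Ex}
E_x(t):=\prod_iE(x_it^{p^i})\in K_m(R[t]).
\end{equation}
By looking at the lowest non-constant term one sees that $E_x(t)^{p^k}=1$ iff $p^kx=0$.

\subsection*{The extensions}

A sequence $\zeta=(\zeta_m)_{m\ge0}$ with $\zeta_m\in\mu_{p^m}(R)$ defines a $\ZZ_p(1)$-torsor
\[
P_\zeta=\{(z_m)_{m\ge0}\mid z_0=1,\ z_{m+1}^p=z_m\zeta_m\},
\]
which is a pr-covering of $\Spec R$. Note that $z_m^{p^m}=1$. Twisting the split extension by $P_\zeta$ gives an extension of $p$-divisible groups over $R$,
\[
0\to\mu_{p^\infty}\xrightarrow{\;i\;}G_\zeta\xrightarrow{\;j\;}\QQ_p/\ZZ_p\to0 .
\]
Its splittings $s_z$ correspond to the points $z$ of $P_\zeta$, with $s_{\epsilon z}=s_z+i\epsilon$.

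\begin{Lemma}
\label{Le:split}
If $\zeta_m\in K_m(R)$ for all $m$, then $\DDfun(j)$ has a retraction $r$.
\end{Lemma}

\begin{proof}
Let $z$ be a point of $P_\zeta$ in a semiperfect $R$-algebra $R'$. Since $c_m(\zeta_m)=0$, the classes $c_m(z_m)$ are compatible and define an element $\tau(z)\in\Icris(R')$. It is a limit of elements fixed by $\sigma_1$, hence fixed by $\sigma_1$, and $\tau(\epsilon z)=\tau(z)+c(\epsilon)$. Therefore
\begin{equation}
\label{Eq:r}
r=\DDfun(s_z)-\tau(z)\circ\DDfun(i)
\end{equation}
is a retraction of $\DDfun(j)$ over $R'$ which is independent of $z$ and natural in $R'$. Such rings $R'$ form a basis of the pr-topology, so $r$ descends to $R$.
\end{proof}

\begin{Prop}
\label{Pr:line}
If $R$ is not tame, the functor $\Dfun_{\Spec R[t]}$ is not full up to isogeny.
\end{Prop}

\begin{proof}
There is an $n$ such that for each $m\ge n$ we can choose $x(m)\in\pi(D[p^m])$ with $p^{m-n}x(m)\ne0$. Put $\zeta_m=1$ for $m<n$, and for $m\ge n$ put
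\[
\zeta_m=E_{x(m)}(t^{d_m})\in K_m(R[t]),\qquad g_m=\zeta_m^{p^{m-n}}\ne1,
\]
where the integers $d_m$ are chosen recursively with $d_m>\sum_{n\le h<m}\deg g_h$. We have $g_m\equiv1$ modulo $t^{d_m}$. For $l\ge n$, the product $\prod_{m\ge l}g_m\in R[[t]]$ contains the lowest non-constant term of each of its factors, so it is not a polynomial.

Let $r$ be the retraction of Lemma \ref{Le:split}. Assume that $p^kr$ is induced, as a map of Dieudonn\'e crystals, by a homomorphism $s:\QQ_p/\ZZ_p\to G_\zeta$. Then $js=p^k$, as can be checked on geometric fibres. Hence $p^k$ times the extension splits. This means that there are $z_m\in\mu_{p^m}(R[t])$ with $z_{m+1}^p=z_m\zeta_m^{p^k}$. For $l=n+k$ and $m\ge l$ we get
\[
z_m^{p^{m-l}}=z_l\prod_{l\le h<m}g_h .
\]
The left side is constant modulo $t^{p^{m-l}}$. In the limit we obtain $\prod_{h\ge l}g_h=z_l(0)z_l^{-1}$. But this is a polynomial, a contradiction.
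\end{proof}

\begin{Prop}
\label{Pr:countable}
Let $R$ be a countable $\FF_p$-algebra which contains an infinite field. If $\DDfun_{\Spec R}$ is fully faithful, then $R$ is tame.
\end{Prop}

\begin{proof}
Faithfulness gives $\varprojlim K_m(R)=0$. Let $\zeta\in\prod_mK_m(R)$. By fullness the retraction $r$ comes from a splitting $s_z$ with $z\in P_\zeta(R)$. Then $\tau(z)=0$ by \eqref{Eq:r}, so $z_m\in K_m(R)$, and $\zeta_m=z_{m+1}^pz_m^{-1}$. Hence $\varprojlim^1K_m(R)=0$.

A tower of countable abelian groups with vanishing $\varprojlim^1$ satisfies the Mittag-Leffler condition \cite{Gr}. As the limit vanishes too, for each $n$ there is an $m\ge n$ such that $K_m(R)\to K_n(R)$ is trivial. Let $x\in\pi(D[p^m])$. By \eqref{Eq:Ex} the polynomial $E_x(t)^{p^{m-n}}-1$ vanishes at all elements of an infinite subfield of $R$. So it is zero, and $p^{m-n}x=0$.
\end{proof}

The proof of Theorem \ref{Th:main} is now complete.

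\section{An $F$-nilpotent ring which is not tame}
\label{Se:example}

\begin{Prop}
\label{Pr:example}
For each $m\ge2$ there is a finite $\FF_p$-algebra $\RRR_m$ with $\Ker(\phi)^{3p}=0$ which does not satisfy $(C_{m,2})$.
\end{Prop}

\begin{proof}[Proof of Theorem \ref{Th:counter}, assuming the proposition]
Let $R$ be the $\bar\FF_p$-subalgebra of $\prod_m(\RRR_m\otimes\bar\FF_p)$ generated by the direct sum. It is countable, and $\Ker(\phi_R)^{3p}=0$. Each $\RRR_m$ is a subring of the localization of $R$ at an idempotent, so $R$ is not tame by Lemma \ref{Le:perm}. By adjoining $p$-power roots we embed $R$ into a countable semiperfect ring $R'$, which is not tame by the same lemma. Proposition \ref{Pr:countable} applies to both rings.
\end{proof}

The torsion in Proposition \ref{Pr:example} will come from a sum of Teichm\"uller vectors whose first $m$ coordinates vanish, each summand being a long product. The use of products follows an idea of Gabber recorded in \cite{Bh}. To make the kernel of $\phi$ small we attach products of curves $y^q=u^{q+1}$, a step suggested by the characteristic $p$ examples of Eisenbud and Mazur \cite{EM}.

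From now on let $m\ge2$ be fixed, and put
\[
k=\FF_p,\qquad q=p^{2m},\qquad d=q(m+1)p^m,\qquad B=k[y_0,\ldots,y_m]/(y_0^q,\ldots,y_m^q),
\]
with $\deg y_l=1$. For a finite set $I$ let $B^I$ be the tensor power of $B$ indexed by $I$, with variables $y_j=(y_{j0},\ldots,y_{jm})$ for $j\in I$. An injection $f:I'\to I$ gives a restriction map $f^*:B^I\to B^{I'}$, which kills the variables outside $f(I')$. An element of degree at most $e$ is zero if all its restrictions to subsets of size $e$ are zero, provided that $|I|\ge e$.

\subsection*{Symmetric tensors}

Let $\mu$ run through the monomials which are nonzero in $B$ and are not $p$-th powers, and let $n_\mu$ be minimal with $\mu^{p^{n_\mu}}=0$. The group scheme $\prod_\mu W[F^{n_\mu}]$ is killed by $q$. Its coordinate ring is the graded Hopf algebra
\[
\Lambda=k[w_{\mu,i}\mid i\ge0]/(w_{\mu,i}^{p^{n_\mu}}),\qquad\deg w_{\mu,i}=p^i\deg\mu .
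\]
We make $B^I$ a $\Lambda$-algebra by sending $(w_{\mu,i})_i$ to the Witt vector $\sum_{j\in I}[\mu(y_j)]$. Restriction maps are $\Lambda$-linear, and $\Lambda$ acts on $B^{I\sqcup I'}=B^I\otimes B^{I'}$ through its comultiplication. We recall a standard description of multisymmetric functions.

\begin{Lemma}
\label{Le:sym}
In degrees at most $|I|$, the map $\Lambda\to B^I$ is an isomorphism onto the symmetric tensors.
\end{Lemma}

\begin{proof}
Let $U$ be the group scheme of principal units $1+B_+$. The homomorphism $\prod_\mu W_{n_\mu}\to U$ given by $(x_{\mu,i})\mapsto\prod E(x_{\mu,i}\mu^{p^i})$ is an isomorphism, as one sees from the filtration by degree. Cartier duality for Witt vectors \cite[V, \S4]{DG} is given by a pairing with $\langle x,[a]\rangle=\prod_iE(x_ia^{p^i})$. It identifies $\Lambda$ with the graded dual of $\mathcal O(U)=\Sym(B_+^*)$, and $\Lambda\to B^I$ with the dual of the multiplication map $(k\oplus B_+^*)^{\otimes I}\to\Sym(B_+^*)$. In degrees at most $|I|$ the latter is the projection to the coinvariants of the symmetric group.
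\end{proof}

Write $\Lambda=H\otimes H'$, where $H$ is generated by the $w_{\mu,i}$ of degree at most $d$, and $H'$ by the others. Then $H$ is a finite local Hopf subalgebra, and it is self-injective. Let $\omega$ generate its socle, let $\delta=\deg\omega$, and put $\bar B^I=B^I/H_+B^I$.

A \emph{packing} of $I$ is a possibly empty set $\beta$ of disjoint subsets of $I$ with $q$ elements each, called blocks. Let $I'$ be the complement of the blocks. We define
\[
\rho_\beta:B^I\to B^{I'}\otimes B^\beta
\]
by $y_j\mapsto y_j$ for $j\in I'$ and $y_j\mapsto y_b$ for $j\in b\in\beta$. Since $\Spec\Lambda$ is killed by $q$, this map is $H$-linear for the action of $H$ on the first factor. So the augmentation of $B^{I'}$ gives a map $\bar\rho_\beta:\bar B^I\to B^\beta$.

\begin{Lemma}
\label{Le:detect}
There is an integer $c\ge1$ such that the following holds for $|I|\ge c$.
\begin{enumerate}
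\item[(1)] $H\to B^I$ is a split injection of graded $H$-modules.
\item[(2)] If $a\in\bar B^I$ is nonzero and homogeneous of degree at most $d$, then $\bar\rho_\beta(a)\ne0$ for a packing $\beta$ which covers at most $c$ elements.
\end{enumerate}
\end{Lemma}

\begin{proof}
{\it Step 1.} For $|I|\ge\delta$ the map $H\to B^I$ is injective by Lemma \ref{Le:sym}. It splits because $H$ is self-injective, and a complement lives in positive degrees. If $|I|\ge(d+1)\delta$, divide $I$ into $d+1$ parts of size at least $\delta$. Over a Hopf algebra, the tensor product of a free module with any module is free. Hence $B^I$ is the direct sum of a graded free $H$-module and a module in degrees $>d$. For $a\in B^I$ of degree at most $d$ it follows that
\begin{equation}
\label{Eq:socle}
a\in H_+B^I\iff\omega a=0 .
\end{equation}

{\it Step 2.} We show by induction on $h\le d$ that for all large $I$ the maps $\bar\rho_\beta$, for all packings $\beta$, are jointly injective in degree $h$. The case $h=0$ is clear. Let $h>0$, and fix a set $I_0$ with $|I_0|\ge d+\delta$ for which the claim holds in all degrees $<h$. Let $I$ be large, in particular $|I|\ge(q+1)|I_0|$, and let $a\in B^I$ have degree $h$ and be killed by all $\bar\rho_\beta$. For an injection $f:I_0\to I$ let $a_f\in\bar B^{I_0}$ be the class of $f^*a$.

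Let $f_1,\ldots,f_q:I_0\to I$ be injections with disjoint images. Restriction of $a$ gives an element $\tilde a\in(\bar B^{I_0})^{\otimes q}$. It is killed by all maps $\bar\rho_{\beta_1}\otimes\cdots\otimes\bar\rho_{\beta_q}$, since the $f_i(\beta_i)$ together form a packing of $I$. By the choice of $I_0$, its component of multidegree $(h_1,\ldots,h_q)$ vanishes when all $h_i<h$. Thus
\[
\tilde a=\sum_{i=1}^q1\otimes\cdots\otimes a_{f_i}\otimes\cdots\otimes1 .
\]
The image of $\tilde a$ under multiplication is the class of $\bar\rho_\beta(a)=0$, where $\beta$ has the blocks $\{f_1(j),\ldots,f_q(j)\}$ for $j\in I_0$. Therefore $\sum_ia_{f_i}=0$. Given two injections $f,f'$, we can choose $f_2,\ldots,f_q$ disjoint from both, and we conclude that $a_f=a_{f'}$.

So $f^*(\omega a)$ is independent of $f$. As $|I_0|\ge\deg(\omega a)$, the tensor $\omega a$ is symmetric. It is also killed by $H_+$. By Lemma \ref{Le:sym}, for $|I|\ge2d+\delta$ it comes from an element of $\Lambda$ of degree $h+\delta$ which is killed by $H_+$. Such elements lie in $\omega\otimes H'_h$, which is zero since $0<h\le d$. Hence $a\in H_+B^I$ by \eqref{Eq:socle}.

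{\it Step 3.} Choose $c\ge\max\{(d+1)\delta,\,d+\delta\}$ such that Step 2 applies to sets of size $c$ for all $h\le d$. If $a\notin H_+B^I$, then $\omega a\ne0$ by \eqref{Eq:socle}, so $\omega a$ has nonzero restriction to some subset $I_1$ of size $c$. Then $a$ is nonzero in $\bar B^{I_1}$, and Step 2 provides a packing of $I_1$ as required.
\end{proof}

\subsection*{Construction of the ring}

Let $\mu_0=y_0\cdots y_m$. Define $H\to k[t]/t^q$ by sending $w_{\mu_0,m}$ to $t$ and the other generators to zero. Thus $\deg t=d/q$. The graded local Artin ring $R_I=B^I\otimes_Hk[t]/t^q$ satisfies $R_I/t=\bar B^I$. If $|I|\ge c$, then $k[t]/t^n\to R_I/t^n$ is injective for all $n\le q$ by Lemma \ref{Le:detect}(1). We also need the ring
\[
C=k[y_0,\ldots,y_m,u_0,\ldots,u_m]/(y_l^q-u_l^{q+1})_{0\le l\le m},\qquad\deg u_l=\tfrac q{q+1}.
\]
All its tensor powers are reduced, and $C/(u_0,\ldots,u_m)=B$.

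Fix a set $I$ with $qc$ elements. We form a finite rooted tree whose vertices are the sequences $v=(\beta_1,\ldots,\beta_i)$ with $0\le i\le q-1$, where each $\beta_h$ is a packing of the part of $I$ not covered by the previous ones and covers at most $c$ elements. Let $I_v$ be the set of elements not covered by $v$, so $|I_v|\ge c$. Put $n_v=q-i$ and
\[
R_v=\begin{cases}R_{I_v}/t^{n_v}&\text{if }n_v\ge2,\\ k&\text{if }n_v=1,\end{cases}
\qquad C_v=C^{\beta_1}\otimes\cdots\otimes C^{\beta_i},\qquad A_v=R_v\otimes C_v .
\]
In either case $t^n=0$ in $R_v$ iff $n\ge n_v$. For an edge from $v$ to $v'=(v,\beta)$ there are graded homomorphisms
\begin{equation}
\label{Eq:edge}
A_v\longrightarrow R_{v'}\otimes C_v\otimes B^\beta\longleftarrow A_{v'} ,
\end{equation}
induced by $\rho_\beta$ and by $C\to B$. Both preserve $t$. Let $\RRR\subseteq\prod_vA_v$ be the graded ring of all families which are compatible under \eqref{Eq:edge}, and define
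\[
\RRR_m=\RRR/\RRR_{>d}.
\]
This is a finite ring. It contains the element $t$, and the component at the root shows that $t^{q/p}\ne0$ in $\RRR_m$. Proposition \ref{Pr:example} follows from the next two lemmas.

\begin{Lemma}
The kernel of $\phi$ on $\RRR_m$ satisfies $\Ker(\phi)^{3p}=0$.
\end{Lemma}

\begin{proof}
Let $a=(a_v)\in\RRR$ be homogeneous of degree at most $d$ with $a^p=0$. If $n_v=1$, then $A_v$ is reduced and $a_v=0$. Assume that $n_v\ge2$ and $a_v\ne0$, and write $a_v=t^ra'$ with homogeneous $a'\notin tA_v$. We claim that $pr\ge n_v-1$.

The class of $a'$ in $A_v/t=\bar B^{I_v}\otimes C_v$ is nonzero. By Lemma \ref{Le:detect}(2) there is an edge from $v$ to some $v'=(v,\beta)$ such that $a'$ has nonzero image in $C_v\otimes B^\beta$. Expand the image of $a_v$ in the middle term of \eqref{Eq:edge} in a basis of $C_v\otimes B^\beta$. Then one coefficient is $t^r$ times a unit of $R_{v'}$. Lift this basis to $C_{v'}$, and complete it to a basis $(e_i)$ by elements of the kernel. By compatibility the same coefficient occurs in the expansion of $a_{v'}$. The $e_i^p$ are linearly independent over $k=\FF_p$ because $C_{v'}$ is reduced. So $a_{v'}^p=0$ implies $t^{pr}=0$ in $R_{v'}$, which is the claim.

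Since $2(n_v-1)\ge n_v$, any product of $2p$ such elements $a$ is zero. Now $\Ker(\phi)\subseteq\RRR_m$ is a graded ideal. Among $3p$ homogeneous elements of it, either $p$ have degree $>d/p$, or $2p$ have degree $\le d/p$. In the first case the product vanishes for reasons of degree. In the second case these $2p$ elements are killed by $\phi$ already in $\RRR$, so their product vanishes.
\end{proof}

\begin{Lemma}
The ring $\RRR_m$ does not satisfy $(C_{m,2})$.
\end{Lemma}

\begin{proof}
For $j\in I$ define $y_{jl}\in\RRR$ as follows. Its component at $v$ is $y_{jl}\in R_v$ if $j\in I_v$, and it is $y_{bl}\in C_v$ if $j$ lies in a block $b$ of $v$. A \emph{marked block} is a pair $\alpha=(v,b)$, where $b$ is a block of the last packing of $v$. We write $j\in\alpha$ if $j\in b$. Let $u_{\alpha l}\in\RRR$ have the component $u_{bl}$ at $v$ and at all descendants of $v$, and zero elsewhere. These families are compatible under \eqref{Eq:edge}.

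Along any path from the root, a given $j$ lies in at most one block. Checking components, we obtain the relations
\begin{align}
\label{Eq:rel1} y_{jl}^q&=\textstyle\sum_{\alpha\ni j}u_{\alpha l}^{q+1},\\
\label{Eq:rel2} u_{\alpha l}u_{\alpha'l'}&=0&&\text{if }\alpha\ne\alpha'\text{ have a common element},\\
\label{Eq:rel3} u_{\alpha l}y_{jl'}&=u_{\alpha l}y_{j'l'}&&\text{if }j,j'\in\alpha .
\end{align}
Moreover, since $q=0$ in $W_{m+1}(\RRR)$, the blocks contribute nothing to the following sum, and
\begin{equation}
\label{Eq:rel4}
\sum_{j\in I}[\mu_0(y_j)]=(0,\ldots,0,t)\quad\text{in }W_{m+1}(\RRR).
\end{equation}

Let $D$ be a PD envelope for $\RRR_m$ as in Definition \ref{De:tame}, and choose lifts $\tilde y_{jl},\tilde u_{\alpha l}\in D$. We compute in $D/p^{m+1}$. The $p$-th power of an element of the PD ideal is divisible by $p$. Consequently the $p^{m+1}$-th power of an element, and a fortiori its $q$-th power, depends only on its image in $\RRR_m$. Put
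\[
Y_j=(\tilde y_{jl}^{\,q})_l,\qquad Z_\alpha=(\tilde u_{\alpha l}^{\,q+1})_l,\qquad f(X_0,\ldots,X_m)=(X_0\cdots X_m)^p .
\]
Raising lifts of \eqref{Eq:rel2} and \eqref{Eq:rel3} to the $q$-th power shows that these two relations hold in $D/p^{m+1}$ with $Y,Z$ in place of $y,u$. By the second of them, $g_\alpha=f(Y_j-Z_\alpha)-f(Y_j)$ does not depend on $j\in\alpha$. The $m+1$ entries of $Y_j-\sum_{\alpha\ni j}Z_\alpha$ lie in the PD ideal by \eqref{Eq:rel1}. Together with the first relation this gives
\[
0=f\Bigl(Y_j-\sum_{\alpha\ni j}Z_\alpha\Bigr)=f(Y_j)+\sum_{\alpha\ni j}g_\alpha .
\]
In the sum over $j\in I$ each $g_\alpha$ occurs $q$ times. Hence $\sum_jf(Y_j)=0$ in $D/p^{m+1}$.

On the other hand, let $\tilde w=\sum_j[\mu_0(\tilde y_j)]\in W(D)$. Its ghost component of index $2m+1$ is
\[
\sum_jf(Y_j)=\sum_{i=0}^{2m+1}p^i\,\tilde w_i^{\,p^{2m+1-i}} .
\]
By \eqref{Eq:rel4} the $\tilde w_i$ with $i<m$ lie in the PD ideal, so modulo $p^{m+1}$ only the term $i=m$ remains. Thus $p^m\tilde w_m^{\,p^{m+1}}=p^{m+1}\eta$ for some $\eta\in D$, and
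\[
\xi=\tilde w_m^{\,p^{m+1}}-p\eta\in D[p^m].
\]
The image of $\xi$ in $\RRR_m$ is $t^{p^{m+1}}$, whose $p^{m-2}$-th power is $t^{q/p}\ne0$. Therefore $p^{m-2}\pi(\xi)\ne0$.
\end{proof}

\end{document}
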